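\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\bc}{{\bar c}}

\begin{document}
\title{Improved bounds for colorful bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online colorful bin packing, where items with sizes in $[0,1]$ and with colors are packed into bins of size $1$, and no item may directly follow an item of its own color in a bin. The best possible asymptotic competitive ratio was known to lie in $[2.5,3.5]$ for three or more colors, and in $[2,3]$ for two colors. We improve all four bounds. Our main result is an algorithm of absolute competitive ratio $3$ for any number of colors. For two colors (black and white bin packing) we design an algorithm of asymptotic competitive ratio at most $2+1/\sqrt2<2.708$. We also show that neither of the known lower bounds is tight: every deterministic algorithm has an asymptotic competitive ratio of at least $61/24>2.541$ for three colors, and of at least $113/56>2.017$ for two colors.
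\end{abstract}

\section{Introduction}
The input of colorful bin packing (also called colored bin packing) is a sequence of items $1,2,\ldots$, where item $i$ has a size $s_i\in[0,1]$ and a color $c_i$. The {\em load} of a bin is the total size of its items, and the {\em color} of a bin is the color of its last item. An item may be packed into a new bin, or into a bin of a color different from its own whose load will remain at most $1$. The goal is to use few bins. An online algorithm packs each item before it sees the next one, and it need not know the set of colors. All algorithms in this paper are deterministic.

We compare online algorithms to an optimal offline solution that packs the items in the given order. Both this solution and its number of bins are denoted by $OPT$. The absolute competitive ratio of an algorithm is the supremum, over all inputs, of its number of bins divided by $OPT$. The asymptotic competitive ratio is the limit, as $K$ grows, of the same supremum over inputs with $OPT\ge K$.

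The case of two colors, black and white bin packing, was introduced by Balogh et al.\ \cite{BW}. Their algorithm Pseudo first assigns the items to pseudo-bins of unlimited size, and then splits each pseudo-bin into bins by Next Fit. Its absolute competitive ratio is $3$. They also proved a lower bound of approximately $1.7213$, which D\'osa and Epstein \cite{DE} raised to $2$. Any Fit algorithms, which open a bin only when they must, also have ratio $3$ for two colors \cite{BW,BSV}. Chen et al.\ \cite{CHBT} obtained a ratio of $\frac83$ when all sizes are at most $\frac12$.

The problem with more colors was studied by D\'osa and Epstein \cite{DE} and by B\"ohm, Sgall, and Vesel\'y \cite{BSV}; see \cite{BDESV} for the joint journal version. Here First Fit, Best Fit, and Worst Fit have unbounded ratios. Algorithm {\sc Balanced-Pseudo} of \cite{DE} assigns an item to a pseudo-bin of the most frequent admissible color, and its absolute competitive ratio is $4$. In \cite{BSV}, the case of zero size items was settled by an algorithm that uses at most $\lceil 1.5\cdot OPT\rceil$ bins. For arbitrary sizes, that work gives an upper bound of $3.5$, and a lower bound of $2.5$ for three colors. To the best of our knowledge, none of these bounds has been improved since.

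The upper bounds of $4$ and $3.5$ are sums of a cost for the colors and a cost of $2\cdot OPT$ for the sizes, and the first term cannot be reduced further. Our algorithm {\sc Majority Fit} ($MF$) handles colors and sizes together and uses no pseudo-bins. It takes the idea of covering a frequent color from \cite{DE}, but it counts colors only among the emptiest bins. We show that its absolute competitive ratio is $3$. For two colors we design a variant of Pseudo, called {\sc Spread-Pseudo} ($SP$), that uses at most $(2+1/\sqrt2)\cdot OPT+1$ bins.

The lower bounds of $2$ and $2.5$ both exceed the optimal ratio for zero size items by exactly $1$, so they are natural candidates for the true values. We show that both candidates are wrong. The table summarizes the bounds on the best asymptotic competitive ratio. We do not determine its exact value in either case.

\begin{center}
\begin{tabular}{l|cc|cc}
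 & \multicolumn{2}{c|}{lower bound} & \multicolumn{2}{c}{upper bound}\\
 & previous & new & previous & new\\ \hline
three or more colors & $2.5$ \cite{BSV} & $61/24\approx2.5417$ & $3.5$ \cite{BSV} & $3$\\
two colors & $2$ \cite{DE} & $113/56\approx2.0179$ & $3$ \cite{BW} & $2+1/\sqrt2\approx2.7071$
\end{tabular}
\end{center}

The two algorithms are defined and analyzed in Section \ref{alg}, and the two lower bounds are proved in Section \ref{lbs}.

\section{Algorithms}\label{alg}
Throughout this section we fix a non-empty input and let $N=OPT$, so the total size of the items is at most $N$. Time $i$ is the moment just after item $i$ is packed, and time $0$ precedes the input. Items and bins of color $c$ are called $c$-items and $c$-bins. The word {\em fits} refers to sizes only.

Let $o_c(i)$ be the number of $c$-bins of $OPT$ when its packing is restricted to the first $i$ items. A $c$-item increases $o_c$ by $1$, and any other item decreases it by at most $1$. We omit the time from the notation when it is clear.

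Both algorithms sometimes open a new bin for a big item, although $OPT$ may use this item to separate two $c$-items. The next lemma shows that Best Fit recovers this loss.

\begin{lemma}\label{exchange}
Let $c$ be a color, $I$ a block of consecutive items, and $R\subseteq I$ a set of items of colors other than $c$, each of which opens a new bin. Suppose that while $I$ is packed, some bins of colors other than $c$ are designated as {\em waiting}, such that:
\begin{enumerate}
\item a bin opened by an item of $R$ becomes waiting;
\item a waiting bin remains waiting until it receives an item, and this item has color $c$;
\item a $c$-item that fits into some waiting bin is packed into a fullest waiting bin where it fits.
\end{enumerate}
Then the number of $c$-items of $I$ packed into waiting bins is at least the number of $c$-items of $I$ that $OPT$ packs directly after an item of $R$.
\end{lemma}
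\begin{proof}
Call the latter items {\em followers}. When an item of $R$ that has a follower opens a bin, reserve this bin for the follower. We maintain the property that every reserved bin is waiting and is reserved for a single future item, which fits into it.

Suppose that a $c$-item $y$ is packed into a bin $B$. If $y$ holds a reservation for a bin $B'$, then $B$ is waiting and is at least as full as $B'$. We cancel the reservation of $y$, and if $B$ is reserved for another item, we move that reservation to $B'$, where that item also fits. If $y$ holds no reservation and $B$ is reserved, we cancel the reservation of $B$. Thus an item causes at most one cancellation, and only if it is packed into a waiting bin. One reservation is made for each follower, and none is left at the end of $I$.
\end{proof}

\subsection{A new algorithm}
For $\theta\in[0,\frac12]$, call a bin {\em low} if its load is at most $\theta$, {\em high} if its load exceeds $1-\theta$, and {\em middle} otherwise. Only bins that contain items are counted. Let $\ell$, $m$, and $f$ be the numbers of low, middle, and high bins, and let
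\[ U_\theta=2\ell+m . \]
In other words, $U_\theta$ is the number of bins of load at most $\theta$ plus the number of bins of load at most $1-\theta$.

Before packing an item, $MF$ computes the smallest integer $k\ge0$ such that $U_\theta\le 4k+2$ for all $\theta\in[0,\frac12]$. It suffices to test $\theta=0$ and the loads that do not exceed $\frac12$, so this takes polynomial time. The algorithm sorts its bins by non-decreasing load, with ties broken arbitrarily. The first $2k+1$ bins (or all bins, if there are fewer) form the {\em window}. A color is {\em dominant} if at least $k+1$ bins of the window have this color, so at most one color is dominant. Item $i$ is packed as follows.

\medskip
\noindent{\bf 1.} If a color $d\ne c_i$ is dominant, pack $i$ into an emptiest $d$-bin if it fits there, and into a new bin otherwise.

\noindent{\bf 2.} Otherwise use Best Fit: pack $i$ into a fullest bin of a color other than $c_i$ where it fits, and into a new bin if there is no such bin.

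\subsection{Analysis}
We will show that $k$ never exceeds $N$. The first lemma explains why this is sufficient.

\begin{lemma}\label{pairs}
If $U_\theta\le4N+2$ for all $\theta\in[0,\frac12]$, then there are at most $3N$ bins.
\end{lemma}
\begin{proof}
Suppose that there are at least $3N+1$ bins, with loads $\lambda_1\le\lambda_2\le\cdots$. If $\lambda_{2N+2-r}+\lambda_{2N+1+r}\le1$ for some $1\le r\le N$, then $\theta=\lambda_{2N+2-r}$ is at most $\frac12$ and satisfies $U_\theta\ge4N+3$. Hence we have $N$ disjoint pairs of bins, each of total load above $1$, which is impossible.
\end{proof}

Given $\theta$ and a color $c$, the subscript $c$ restricts a count to $c$-bins, and the subscript $\bc$ restricts it to bins of all other colors. Our potential function is
\[ a_c=2\ell_c+m_c-m_\bc . \]
A low $c$-bin contributes $2$ to $a_c$, a middle $c$-bin contributes $1$, any other middle bin contributes $-1$, and the remaining bins contribute $0$. Since a middle bin cannot become low, no item increases $a_c$ by more than $2$.

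The algorithm does not know which $\theta$ will matter. The window is chosen so that it detects a problematic color for every $\theta$ simultaneously.

\begin{lemma}\label{dom}
If $\ell_c>k$ or $a_c>2k$ for some $\theta$, then $c$ is dominant.
\end{lemma}
\begin{proof}
As $2\ell\le U_\theta\le4k+2$, all low bins are in the window. This proves the first case.

Assume that $a_c>2k$. Then $\ell_c+m_c\ge a_c/2>k$, so we are done if the window contains all bins that are not high. Otherwise, the window consists of $2k+1$ bins, none of which is high. Since $2(\ell_\bc+m_\bc)=U_\theta-a_c<2k+2$, at most $k$ of them have a color other than $c$.
\end{proof}

\begin{theorem}\label{main}
For any number of colors, the absolute competitive ratio of $MF$ is at most $3$.
\end{theorem}
\begin{proof}
By Lemma \ref{pairs}, it is enough to show that $U_\theta\le 4N+2$ holds for all $\theta$ at all times. Assume that this fails for the first time at time $j$. Then $k\le N$ when each of the items $1,\ldots,j$ is packed. We start with a bound on the total number of $c$-bins, which we denote by $M_c$.

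\begin{lemma}\label{count}
For every color $c$, we have $M_c\le 2N+o_c$ at all times $0,\ldots,j$.
\end{lemma}
\begin{proof}
Let $V=m+2f$. A bin of load $\lambda$ contributes $1$ to $V$ if $\lambda>\theta$, and another $1$ if $\lambda>1-\theta$. The integral of this contribution over $\theta\in[0,\frac12]$ is $\lambda$. Hence there is a value of $\theta$ for which $V(j)\le2N$, and we use this value in the present lemma only. Since $V$ never decreases, $V\le 2N$ holds at all times up to $j$.

We prove by induction that $\Phi=2M_c-V$ satisfies $\Phi\le2N+2o_c$, which implies the lemma. This is true at time $0$. A $c$-item increases $\Phi$ by at most $2$ and increases $o_c$ by $1$. An item of another color cannot increase $\Phi$, so we may assume that $\Phi>2N$ when it arrives. Then $a_c=\Phi+2f_\bc>2N$, and $c$ is dominant by Lemma \ref{dom}. Moreover, there is a low $c$-bin, as otherwise $a_c\le m\le V\le2N$. Thus the item is either packed into a $c$-bin, which decreases $M_c$ by $1$, or it does not fit into a low bin and opens a high bin, which increases $V$ by $2$. In both cases $\Phi$ decreases by at least $2$, while $o_c$ decreases by at most $1$.
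\end{proof}

From now on, fix $\theta$ with $U_\theta(j)\ge4N+3$, and let $c=c_j$. Item $j$ increased $U_\theta$, so it opened a new bin and $s_j\le1-\theta$. In particular, it fits into every low bin. By Lemma \ref{pairs} there are at most $3N+1$ bins at time $j$, and therefore
\[ \ell(j)=U_\theta(j)-(\ell(j)+m(j))\ge N+2 . \]
If item $j$ was packed by rule 1, then no bin of the dominant color was low. At least $k+1$ bins of the window were then not low, so $\ell(j-1)\le k\le N$, a contradiction. Thus item $j$ was packed by rule 2, and all low bins have color $c$. Letting $Q=2\ell_c+m$, we obtain
\begin{equation}\label{end}
\ell_c(j)\ge N+2 \qquad\mbox{and}\qquad Q(j)=U_\theta(j)\ge4N+3 .
\end{equation}
Let $q\le j$ be the last item that increased $\ell_c$. Let $p\le q$ be the last time, up to time $q$, at which
\begin{equation}\label{good}
a_c\le2N+2+2o_c .
\end{equation}
Such a time exists, since (\ref{good}) holds at time $0$.

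\begin{lemma}\label{period}
When any of the items $p+1,\ldots,j$ arrives, $c$ is dominant, and if the color of the item is not $c$, then there is a low $c$-bin. Moreover, $Q(q)=a_c(q)$.
\end{lemma}
\begin{proof}
Let $p<i\le q$, so (\ref{good}) fails at time $i$. Then $a_c(i-1)\ge a_c(i)-2>2N$, and $c$ is dominant when item $i$ arrives. We also have $\ell_c(i)>0$, as otherwise Lemma \ref{count} gives $a_c(i)\le M_c(i)\le2N+o_c(i)$. If $c_i\neq c$, this implies $\ell_c(i-1)>0$.

By (\ref{end}) and the choice of $q$, we have $\ell_c\ge N+1$ at all times $q-1,\ldots,j$. By Lemma \ref{dom}, the first claim therefore holds for the items $q,\ldots,j$ as well. In particular, $q$ is a $c$-item of size at most $\theta$ that was packed by Best Fit, and its bin is low. It would fit into any middle bin, so $m_\bc(q)=0$, that is, $Q(q)=a_c(q)$.
\end{proof}

We divide the items $p+1,\ldots,j$ into three kinds. An {\em up item} is a $c$-item that is not packed into a bin that is already high. A {\em down item} is an item of another color that is packed into a low $c$-bin. The remaining items are {\em neutral}. By Lemma \ref{period}, a neutral item of a color other than $c$ does not fit into a low bin, and it opens a high bin. Hence neutral items change neither $a_c$ nor $Q$. For $p\le i\le j$, let $h(i)$ be $o_c(p)$ plus the number of up items minus the number of down items among $p+1,\ldots,i$.

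\begin{lemma}\label{height}
We have $h(i)\le N$ for all $p\le i\le j$.
\end{lemma}
\begin{proof}
Let $I=\{p+1,\ldots,i\}$, and let $R$ be the set of neutral items of $I$ whose color is not $c$. Let $H$ be the number of neutral $c$-items of $I$, and let $F$ be the number of $c$-items of $I$ that $OPT$ packs directly after an item of $R$. Designate the high bins of colors other than $c$ as waiting. Since $c$ is dominant throughout $I$, the conditions of Lemma \ref{exchange} hold, and $H\ge F$.

Now count the bins of $OPT$ whose current last item has color $c$ or belongs to $R$. At time $p$ the count is $o_c(p)$. An item of $R$ does not decrease it, and a down item decreases it by at most $1$. Every $c$-item increases it by $1$, except for $F$ items that leave it unchanged. At time $i$ the count is therefore at least $h(i)+H-F\ge h(i)$, and it cannot exceed $N$.
\end{proof}

An up item increases $a_c$ by at most $2$, and a down item decreases it by at least $2$. Using (\ref{good}) at time $p$, we get
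\[ Q(q)=a_c(q)\le2N+2+2h(q) . \]
After time $q$ no item increases $\ell_c$, so an up item increases $Q$ by at most $1$. A down item removes a low $c$-bin and creates at most one middle bin, so it decreases $Q$ by at least $1$. By Lemma \ref{height},
\[ Q(j)\le Q(q)+h(j)-h(q)\le2N+2+h(q)+h(j)\le4N+2 . \]
This contradicts (\ref{end}), and the theorem follows.
\end{proof}

The analysis is tight, by an input similar to those used against Any Fit algorithms in \cite{BW}.

\begin{proposition}
The asymptotic competitive ratio of $MF$ is at least $3$, even for two colors.
\end{proposition}
\begin{proof}
Let $n$ be large and $\eps=\frac1{2n}$. Present $2n$ groups, each consisting of a white item of size $\frac12$, a black item of size $\eps$, a white item of size $0$, and a black item of size $0$. Then present $n$ black items of size $0$. Each group makes $MF$ open one bin, and after each group all its bins are black and have load $\frac12+\eps$. Thus $MF$ uses $3n$ bins.

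An offline solution packs the second and third items of all groups, and the fourth item of the last group, into one bin. The other items of the groups alternate in color. Cutting their sequence after every second white item gives $n$ white bins, which receive the last $n$ items. Hence $n\le OPT\le n+1$.
\end{proof}

\subsection{An algorithm for two colors}
Here the colors are black ($b$) and white ($w$), and $\bc$ is the color opposite to $c$. As in \cite{BW}, a pseudo-bin is a sequence of items of alternating colors, and its color is that of its last item. It is split into bins by Next Fit: an item joins the last bin of its pseudo-bin if it fits there, and it opens a new bin otherwise. Pseudo performs badly when most pseudo-bins stay almost empty while a few receive all the big items. Algorithm $SP$ prevents this. Let
\[ \gamma=1-\frac1{\sqrt2},\qquad \alpha=\frac{\gamma}{1-\gamma}=\sqrt2-1,\qquad \rho=2-\gamma=\frac1{1-\alpha}=\frac{1-\gamma}{\alpha}=1+\frac1{\sqrt2} . \]

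An item is {\em huge} if its size exceeds $1-\alpha$. A huge item is packed into a new bin, outside the pseudo-bins, and this bin is {\em waiting} as long as it has no other item. An item that fits into a waiting bin of the opposite color is packed into a fullest such bin. All other items are {\em passed} to the pseudo-bins.

A pseudo-bin is {\em thin} if its total size is at most $\alpha$, and {\em fat} otherwise. In this subsection, $t_c$ and $m_c$ are the numbers of thin and fat pseudo-bins of color $c$. We let $t=t_b+t_w$, $m=m_b+m_w$, and $x_c=\gamma m-m_\bc$. The algorithm also keeps two counters $h_b$ and $h_w$, initially zero. They are the current discrepancies, in the sense of \cite{BSV}, of the passed items. A passed item of color $c$ is treated as follows.

\medskip
\noindent{\bf 1.} Increase $h_c$ by $1$, and decrease $h_\bc$ by $1$ if it is positive.

\noindent{\bf 2.} Assign the item to a fat pseudo-bin of color $\bc$ if its size is at most $\alpha$, $m_\bc>0$, and
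\begin{equation}\label{rule}
t_c\ge\gamma h_c\qquad\mbox{or}\qquad x_\bc>(1-\gamma)h_\bc .
\end{equation}

\noindent{\bf 3.} Otherwise assign it to a thin pseudo-bin of color $\bc$, or to a new pseudo-bin if $t_\bc=0$.

\begin{lemma}\label{filter}
At all times, $h_b+h_w\le N$.
\end{lemma}
\begin{proof}
Let $W_c$ be the number of waiting $c$-bins. Apply Lemma \ref{exchange} to a prefix of the input, with $R$ being its set of huge $\bc$-items. It shows that $W_\bc$ is at most the number of bins of $OPT$ that currently end with a huge $\bc$-item.

Give every bin of $OPT$ that is still empty the color opposite to that of its first item, and let $\beta(i)$ be the resulting number of black bins at time $i$. Then $W_b\le\beta(i)$ and $W_w\le N-\beta(i)$. The number of black items minus the number of white items up to time $i$ is $\beta(i)-\beta(0)$. For the passed items, this difference is
\[ \Delta(i)=\beta(i)-W_b+W_w-\beta(0)\in[-\beta(0),N-\beta(0)] . \]
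Finally, $h_b(i)=\Delta(i)-\min_{i'\le i}\Delta(i')$ and $h_w(i)=\max_{i'\le i}\Delta(i')-\Delta(i)$.
\end{proof}

We distinguish three kinds of steps for a passed $c$-item. A {\em flip} is an assignment by rule 2. It increases $x_c$ by $1$, decreases $x_\bc$ by $1$, and does not change $t_b$, $t_w$, or $m$. A {\em fat step} is an assignment by rule 3 after which the pseudo-bin is fat. It increases $m$ by $1$, increases $x_c$ by $\gamma$, and decreases $x_\bc$ by $1-\gamma$. Any other assignment is a {\em thin step}. It increases $t_c$ by $1$ and does not change $m$, $x_b$, or $x_w$. The item of a thin step has size at most $\alpha$, so either $m_\bc=0$ or both conditions of (\ref{rule}) fail. In fat and thin steps, either $t_\bc$ decreases by $1$, or a pseudo-bin is opened and $t_\bc=0$.

\begin{lemma}\label{balance}
At all times, and for both colors $c$,
\[ \mbox{\rm(A$_c$)}\quad t_c+x_c\le h_c,\qquad\qquad \mbox{\rm(B$_c$)}\quad x_c\le(1-\gamma)h_c . \]
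\end{lemma}
\begin{proof}
Initially all terms are zero. We check the four inequalities after a $c$-item is passed.

(A$_c$) is preserved, since its left side grows by at most $1$ and $h_c$ grows by $1$.

(B$_\bc$) is preserved by a flip or a fat step, since $x_\bc$ decreases by at least $1-\gamma$. After a thin step it holds because the second condition of (\ref{rule}) failed, or because $m_\bc=0$ and so $x_\bc=(\gamma-1)m\le0$.

(A$_\bc$) follows from (B$_\bc$) if a pseudo-bin was opened. Otherwise its left side decreases by at least $1$.

(B$_c$) is preserved by fat and thin steps, since $\gamma<1-\gamma$. After a flip with $t_c\ge\gamma h_c$ it follows from (A$_c$). Before any other flip we have $x_\bc>0$ and $x_c+x_\bc=(2\gamma-1)m\le2\gamma-1$. Hence after it, $x_c<2\gamma<1-\gamma\le(1-\gamma)h_c$.
\end{proof}

\begin{lemma}\label{thin}
At all times, $t+\gamma m\le N+1$.
\end{lemma}
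\begin{proof}
Let $u_c=t_c-\gamma h_c$ and $S=(1-\gamma)N-\gamma m+1$. Since $\alpha m\le N$, we always have $S\ge1$. We show by induction that each of $u_b$, $u_w$, and $u_b+u_w$ is at most $S$. The bound on the sum, together with Lemma \ref{filter}, gives the claim. Note that $h_b+h_w$ never decreases, so the sum can increase only if $t$ does. Consider a passed $c$-item.

In a fat step, both $u_c$ and $S$ decrease by $\gamma$. In a thin step $S$ is unchanged, and there are two cases. If the first condition of (\ref{rule}) failed, then $u_c<1$ after the step. If $m_\bc=0$, then (A$_c$) reads $t_c+\gamma m\le h_c$, so $u_c\le(1-\gamma)h_c-\gamma m<S$. Thus $u_c\le S$ after both kinds of steps. If a pseudo-bin was opened, then $u_\bc\le0$, which gives the other two bounds. Otherwise $u_\bc$ decreases by at least $1-\gamma>\gamma$, and the sum decreases by at least $1$ in a fat step and does not increase in a thin step.

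In a flip, $S$ is unchanged, and neither $u_c$ nor the sum increases. If the first condition of (\ref{rule}) holds, then $u_c\ge0$ after the flip, so $u_\bc\le u_b+u_w\le S$. If the second condition holds, we use (A$_\bc$) for the state before the item arrived. In terms of the updated counter it gives $t_\bc<(h_\bc+1)-(1-\gamma)h_\bc$, that is, $u_\bc<1$.
\end{proof}

\begin{theorem}
For black and white bin packing, $SP$ uses at most $(2+\frac1{\sqrt2})\cdot OPT+1$ bins.
\end{theorem}
\begin{proof}
A thin pseudo-bin has one bin. Consider a fat pseudo-bin with $r$ bins and total size $v$. We claim that $r\le\gamma+\rho v$. For $r=1$ this follows from $v>\alpha$. Let $r\ge2$. An item assigned by rule 3 fits into the first bin of its pseudo-bin, so every later bin is opened by an item of size at most $\alpha$. Thus each of the first $r-2$ bins has load above $1-\alpha$, and the last two bins have total load above $1$. We get $\rho v>(r-2)+\rho=r-\gamma$.

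Every bin with a huge item has load above $1/\rho$. Altogether, the number of bins is at most $t+\gamma m+\rho N$, which is at most $(1+\rho)N+1$ by Lemma \ref{thin}.
\end{proof}

\section{Lower bounds}\label{lbs}
Fix an online algorithm and a large integer $N$. In both constructions we pack the input offline into $N$ {\em main bins} and at most six {\em auxiliary bins}. We may postpone the choice between several offline packings until the input is complete. If the algorithm ever has $3N$ bins we stop, since this is more than we claim. We may assume that $OPT\ge N$, by appending items of size $1$ until this holds. Therefore, forcing $rN$ bins for arbitrarily large $N$ proves an asymptotic lower bound of $r$.

Sizes are chosen adaptively, by the method of Balogh et al.\ \cite{CC}. Let $P=20N^2$, which bounds the number of values needed below, and let $G=10P$ and $0<\eta\le\frac1{100P}$.

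\begin{lemma}\label{values}
One can generate up to $P$ values in $[\eta G^{-2^P},\eta]$, each of which is declared {\em large} or {\em small} at will after it is generated, with the following property. If $x$ is generated before $x'$, then $x\ge Gx'$ if $x$ is large, and $x'\ge Gx$ if $x$ is small.
\end{lemma}
\begin{proof}
Keep an interval of exponents, initially $(0,2^P)$. The next value is $\eta G^{-z}$, where $z$ is the midpoint of the interval. Keep the upper half if the value is declared large, and the lower half otherwise. The first $P$ midpoints are distinct integers.
\end{proof}

To {\em close} a sequence of values means to generate one last value $\del$. Then the small values sum to at most $\del/10$, and every large value is at least $10\del$.

A bin of the algorithm is {\em marked} if it contains an item whose size is a large value of the current sequence. We {\em send a separator} of color $c$ by the following procedure. Present a $c$-item whose size is the next value. If it is packed into a marked bin, declare the value small; this item is the separator. Otherwise declare the value large, present an item of another color whose size is the next value, declare that value large too, and try again. These two items form a {\em discarded pair}.

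Every discarded pair marks an additional bin, so there are at most $3N$ such pairs per sequence. Offline, they are packed into three auxiliary bins, according to the color of their first item. The important property is that {\em every bin of the algorithm that receives an item in this procedure is marked afterwards}, whereas the main bins receive only separators, whose sizes are small values.

\subsection{A lower bound of 61/24 for three colors}
The beginning and the end of our input follow \cite{DE,BSV}. We first force $\frac32N$ bins of one color, and at the end we force an additional bin for each main bin that is still almost empty. The new idea is to present a quarter of the big items earlier, at a time when the algorithm cannot tell which main bins receive them. Their bins can still take items of size zero, but not items of a slightly larger size $\eps$. The algorithm must then balance its colors for both sizes at once, and it cannot do so.

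\begin{theorem}
The asymptotic competitive ratio of any algorithm for colorful bin packing with at least three colors is at least $\frac{61}{24}$.
\end{theorem}
\begin{proof}
Let $N=8n$. The colors are white, black, and red. We use two sequences of values. The second one has $\eta=\frac1{100P}$. We choose $\eps>0$ such that all its possible values are at least $10\eps$, and we let the first sequence have $\eta=\eps/2$.

\begin{lemma}\label{start}
By sending separators from the first sequence, we can reach a state where all main bins have one color $c$, all bins of the algorithm are marked, and at least $12n$ of them have color $c$.
\end{lemma}
\begin{proof}
Send $N$ white separators, one for each main bin, and continue in rounds. At the start of a round all main bins have one color $d$. Send $N$ separators that alternate between the other two colors. Let $c$ be a most frequent color among the bins of the algorithm at this point, and send $N$ separators of color $c$. If $c=d$, the first $N$ separators of the round go to distinct main bins. Otherwise they go, in consecutive pairs, to three further auxiliary bins, according to the first color of the pair. In both cases the last $N$ separators go to distinct main bins.

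All bins of the algorithm are marked, so a discarded pair occurs only when a bin is opened. Within $3N$ rounds there is a round in which no bin is opened, and we stop after it. If the algorithm has $M$ bins in this round, then at least $M/3+N$ of them have color $c$ at its end. This implies $M\ge\frac32N$, and so $M/3+N\ge12n$.
\end{proof}

\begin{lemma}\label{finish}
Let $J$ be a set of $c$-bins of the algorithm, and suppose that $6n$ main bins have color $c$ and load at most $3\eps$. Then the input can be continued, with no additional offline bins, so that $6n$ new items of size above $\frac12$ are packed by the algorithm outside $J$.
\end{lemma}
\begin{proof}
Use the second sequence, for which no bin is marked yet. Send $6n$ separators of a color other than $c$, one for each of these main bins, and close the sequence with a value $\del'$. Present $6n$ items of color $c$ and size $1-\del'$. They fit into the same main bins, as $3\eps+\del'/10<\del'$. A bin of $J$ either has received no item and still has color $c$, or it is marked and has load above $\del'$.
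\end{proof}

Apply Lemma \ref{start}, rename the colors so that $c$ is white, and close the first sequence with a value $\del<\eps$. Present four batches in the following order:
\begin{center}
\begin{tabular}{ll}
$B_1$: & $4n$ black items of size $0$,\\
$X$: & $2n$ red items of size $1-\del$,\\
$W$: & $2n$ white items of size $0$,\\
$B_2$: & $2n$ black items of size $0$.
\end{tabular}
\end{center}
The main bins were white and had loads below $\del$, so each of the following three offline packings is valid. An entry such as $2n\times(X,W)$ means that $2n$ main bins each receive an item of $X$ and then an item of $W$.
\begin{center}
\begin{tabular}{llll}
$\pi_1$: & $2n\times(X,W)$, & $4n\times(B_1)$, & $2n\times(B_2)$;\\
$\pi_2$: & $2n\times(X,W,B_2)$, & $4n\times(B_1)$, & $2n$ bins unchanged;\\
$\pi_3$: & $2n\times(B_1,X,B_2)$, & $2n\times(B_1,W)$, & $4n$ bins unchanged.
\end{tabular}
\end{center}
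Call a bin {\em light} if it has no item of $X$. The algorithm has exactly $2n$ bins that are not light, and an item of size $\eps$ fits into none of them. Let $a$ be the number of its light white bins after the four batches.

Suppose that $a\ge19n/3$. Present $6n$ white items of size $\eps$, which $\pi_1$ packs into its $6n$ light main bins. The algorithm now has $a+6n$ light white bins. Applying Lemma \ref{finish} to them gives at least $(a+6n)+2n+6n\ge61n/3$ bins.

Now suppose that $a<19n/3$. The items of $X$ do not fit into marked bins, and all white bins were marked when they arrived. This has two consequences. First, the $12n$ white bins of Lemma \ref{start} are still light and are white or black, so there are at least $12n-a$ light black bins. Second, the total number of white bins is at least $12n-4n+2n-2n=8n$.

Present $n$ pairs, each consisting of a black item of size $\eps$ followed by a red item of size $0$. Let $w$ be the number of white bins and $b$ the number of light black bins of the algorithm afterwards. Each of these black items creates a light black bin and covers at most one white bin, and each red item covers at most one bin. Thus
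\[ w+b\ge8n+(12n-a)-n>\frac{38n}3 , \]
and one of $w$ and $b$ exceeds $19n/3$.

If $w>19n/3$, use $\pi_2$, and pack the last $2n$ items into its $2n$ white main bins, one per bin. No main bin is white now. Present $8n$ white items of size $0$, one for each main bin, and apply Lemma \ref{finish} to all $w+8n$ white bins of the algorithm. This gives at least $w+14n>61n/3$ bins.

If $b>19n/3$, use $\pi_3$, and pack the $n$ pairs into $n$ distinct light main bins. None of the $6n$ light main bins is black. Present $6n$ black items of size $\eps$, one for each of them, and apply Lemma \ref{finish} to the $b+6n$ light black bins of the algorithm. This gives at least $(b+6n)+2n+6n>61n/3$ bins.

In every case the algorithm uses at least $\frac{61}{24}N$ bins.
\end{proof}

\subsection{A lower bound of 113/56 for two colors}
Here the main bins are filled with two items of size close to $\frac12$ each, and the sizes are chosen so that the algorithm can rarely pack two of them together. This costs it about $2N$ bins. To stay at $2N$, it has to place such an item into every bin that it opened for a tiny item. We prevent this by choosing the color of a batch only after seeing the colors of these bins.

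\begin{theorem}
The asymptotic competitive ratio of any algorithm for black and white bin packing is at least $\frac{113}{56}=2+\frac1{56}$.
\end{theorem}
\begin{proof}
Let $N=2n$. We use one sequence of values, and we force $2N+n/28$ bins. A {\em medium} item has size $\frac12-x$, where $x$ is the next value. If it is packed into a marked bin, we declare $x$ large and call the item {\em short}. Otherwise we declare $x$ small. After the sequence is closed with $\del$, we also use {\em plain} items of size $\frac12-\del$, {\em long} items of size $\frac12+2\del$, and items of size $0$. In addition to its separators, a main bin can hold any medium item and a plain item, or a short item and a long item.

A bin of the algorithm is {\em vacant} if it has no item of size above $\frac13$, and {\em double} if it has two such items. It is {\em single} if it consists of one medium item, ignoring items of size $0$. Let $t_c$ and $y_c$ be the numbers of vacant and single $c$-bins, let $t=t_b+t_w$, and let $d$ be the number of double bins.

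\begin{lemma}\label{fit}
A bin that contains a medium item cannot receive a long item. It can receive a medium or plain item only if it is single.
\end{lemma}
\begin{proof}
This is clear for double bins. Let the bin contain one medium item, of size $\frac12-x$, and no other item of size above $\frac13$. If the bin is single, then it is unmarked, so $x$ is small and $x<2\del$. Otherwise the bin is marked, and it contains an item whose size is a large value $Y\ge Gx$. Indeed, if $x$ is small, then every large value has this property, and if $x$ is large, then the bin was marked before $x$ was generated. Any later value $x'$, including $\del$, is at most $Y/G$, so $Y+(\frac12-x)+(\frac12-x')>1$.
\end{proof}

The input starts with $N$ white separators, one for each main bin. The white items now outnumber the black items by $N$, so the algorithm has at least $N$ white bins. From this point on, let $e_c$ be the number of $c$-bins of the algorithm minus the number of main $c$-bins. Thus $e_w\ge0$ initially, and the algorithm has $N+e_b+e_w$ bins. An item that we put in a main bin, and likewise a discarded pair, changes these numbers only by opening bins: {\em $e_c$ increases by $1$ for every bin opened by a $\bc$-item}.

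The next lemma describes the end of the input.

\begin{lemma}\label{endgame}
Suppose that each main bin has exactly one medium item, and that at least $n-z$ of these items are short, where $0\le z\le n$. Then, for either color $c$, we can force at least
\[ 2N-z+\frac{e_\bc-3(y_\bc+d)}4 \]
bins.
\end{lemma}
\begin{proof}
Split the main bins into two sets $A$ and $B$ of $n$ bins each, such that at least $n-z$ bins of $A$ have short items. Sending separators does not decrease $t$ or $e_\bc$, does not increase $y_b$ or $y_w$, and does not change $d$. Send separators until all main bins have color $\bc$. The algorithm has $N-d+t$ bins, of which $N+e_\bc$ have color $\bc$ and at least $y_c$ have color $c$. Hence
\begin{equation}\label{vacant}
t-y_c\ge e_\bc+d .
\end{equation}
Send $n$ separators of color $c$ for the bins of $A$, and close the sequence. Below, $t_c,t_\bc,y_c,y_\bc,d$ refer to this moment and $e_\bc$ to its value in the statement of the lemma, so (\ref{vacant}) remains true.

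We have two continuations, each with $n$ plain items and $n-z$ long items. The final number of bins is $2N-z+g$, where $g$ is the final number of vacant bins minus the final number of double bins. Note that a long item cannot share a bin with a plain or long item.

In the first continuation, present $n$ plain items of color $c$ for $B$. They cannot enter the $t_c$ vacant $c$-bins, and they create at most $y_\bc$ double bins. Next, present $n$ items of size $0$ and color $\bc$. Finally, present $n-z$ long items, all of a color that is most frequent among the vacant bins. We put the items of size $0$ either all in $A$ or all in $B$, so that $A$ can accept the long items. At least half of the vacant bins stay vacant, and by Lemma \ref{fit} the long items create no double bins. Thus $g\ge t_c/2-y_\bc-d$.

In the second continuation, present $n-z$ long items and $z$ items of size $0$, all of color $\bc$, for $A$. Next, present $n$ items of size $0$ and color $c$. There are now $t'\ge t_\bc$ vacant bins and still $d$ double bins. Only these vacant bins and the $y_c+y_\bc$ single bins have room for a plain item. Present $n$ plain items, all of a color that is most frequent among these bins. As before, we place the last $n$ items of size $0$ so that $B$ can accept the plain items. Each plain item that does not open a bin either fills a vacant bin or creates a double bin. Thus
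\[ g\ge t'-d-\frac{t'+y_c+y_\bc}2\ge\frac{t_\bc-y_c-y_\bc}2-d . \]
The average of the two bounds on $g$ is $(t-y_c-3y_\bc)/4-d$, and (\ref{vacant}) completes the proof.
\end{proof}

We return to the beginning of the input. After the $N$ white separators, send $N$ black separators, so that all main bins are black. Then repeat the following step: send a white separator, and present a black medium item. Each step uses a different main bin. Stop when there are $n$ short items or $N$ medium items. All single bins are black, so every medium item is either short or opens a new bin. Let $y$ be the number of those that open bins. We have $e_w\ge y$, $y_b\le y$, and $y_w=d=0$.

\medskip
\noindent{\bf Case 1.} There are $N$ medium items. Then $n-z$ of them are short for some $z\ge0$, and $y=n+z$. Lemma \ref{endgame} with $c$ black gives at least $2N+(n-3z)/4$ bins.

Alternatively, pack the steps in pairs into only $n$ main bins. This is valid, since the value used for the second medium item of a bin exceeds the total size of all earlier separators. Close the sequence and present $n$ white items of size $1-\del$ for the other main bins. Every bin of the algorithm has load above $\del$, so it ends with at least $N+y+n=2N+z$ bins. Since $\max\{z,(n-3z)/4\}\ge n/7$, one of the two options is sufficient.

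\medskip
\noindent{\bf Case 2.} There are $n$ short items and $y<n$. Then $n-y$ main bins have no medium item. Send $n$ white separators. They can be placed so that these $n-y$ bins are all white, or so that they are all black. We may therefore continue with $n-y$ medium items of either color, and then apply Lemma \ref{endgame} with $z=0$. Just before this batch, $t=(N+e_b+e_w)-(n+y)$. Define at this moment
\[ g_w=e_w+n-y-t_w,\qquad g_b=e_b+n-y-t_b,\qquad\mbox{so that}\qquad g_w+g_b=n-y . \]

If $\max\{y,g_w\}\ge n/7$, let the batch be black. At most $t_w$ of its items are packed into existing bins. Afterwards $e_w\ge\max\{y,g_w\}\ge n/7$ and $y_w=d=0$. Lemma \ref{endgame} with $c$ black gives at least $2N+n/28$ bins.

Otherwise, let the batch be white. At most $t_b+y$ of its items are packed into existing bins, so afterwards $e_b\ge g_b-y$. Every double bin was a black single bin, so $y_b+d\le y$. Hence
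\[ e_b-3(y_b+d)\ge g_b-4y=n-5y-g_w>\frac n7 , \]
and Lemma \ref{endgame} with $c$ white again gives at least $2N+n/28=\frac{113}{56}N$ bins.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BW}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, H.~Kellerer, and Z.~Tuza.
\newblock Online results for black and white bin packing.
\newblock {\em Theory of Computing Systems}, 56(1):137--155, 2015.

\bibitem{CC}
J.~Balogh, J.~B\'ek\'esi, G.~D\'osa, L.~Epstein, and A.~Levin.
\newblock Online bin packing with cardinality constraints resolved.
\newblock arXiv:1608.06415, 2016.

\bibitem{BDESV}
M.~B\"ohm, G.~D\'osa, L.~Epstein, J.~Sgall, and P.~Vesel\'y.
\newblock Colored bin packing: Online algorithms and lower bounds.
\newblock {\em Algorithmica}, 80(1):155--184, 2018.

\bibitem{BSV}
M.~B\"ohm, J.~Sgall, and P.~Vesel\'y.
\newblock Online colored bin packing.
\newblock arXiv:1404.5548, 2014.

\bibitem{CHBT}
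J.~Chen, X.~Han, W.~Bein, and H.-F. Ting.
\newblock Black and white bin packing revisited.
\newblock In {\em Combinatorial Optimization and Applications (COCOA 2015)}, LNCS 9486, pages 45--59, 2015.

\bibitem{DE}
G.~D\'osa and L.~Epstein.
\newblock Colorful bin packing.
\newblock arXiv:1404.3990, 2014.

\end{thebibliography}

\end{document}
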